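\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,times}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\lb}{\mbox{\sc lbgc}}
\newcommand{\pmn}{\mbox{\sc pm}}
\newcommand{\gebp}{\mbox{\sc gebp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\sz}{\mathrm{size}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{Approximation schemes for load balancing\\ with arbitrary machine costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study load balancing where every machine charges for its load according to its own non-decreasing cost function, and nothing else is assumed about these functions. We show that if the machines are made faster by a factor of $1+\eps$, then a schedule whose cost is at most the optimal cost can be found in time $2^{O(\eps^{-1}\log^2(1/\eps))}$ times a polynomial. This gives an efficient polynomial time approximation scheme (EPTAS) whenever the cost functions are stable under small relative changes of the load, as they are in generalized extensible bin packing. The result extends to $d$-dimensional jobs, to a constant number of unrelated machine types, and to jobs that choose their sizes from priced menus. For vector scheduling it gives a scheme whose running time is $\exp((1/\eps)^{O(d)})$ times a polynomial, matching the known conditional lower bound up to the constant in $O(d)$. We also present polynomial time schemes for minimizing any symmetric monotone norm of the machine costs, and for maximizing a sum of arbitrary non-decreasing valuations of the loads.
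\end{abstract}

\section{Introduction}
The input of {\em load balancing with general costs} (\lb) consists of $n$ jobs and $m$ machines. Job $j$ has a size $p_j\in\mathbb{Q}_{\geq 0}^d$. Machine $i$ has a cost function $f_i$ that is non-decreasing in every coordinate. It is given by a polynomial time evaluation oracle and may take the value $\infty$. A schedule assigns every job to a machine, and the {\em load} $L_i$ of machine $i$ is the total size of its jobs. We wish to minimize $\sum_i f_i(L_i)$, and we denote the minimum by $\opt$. The case $d=1$ is the {\em scalar} case.

Many studied problems arise by fixing the form of the functions. The choice $f_i(L)=\max\{1,L\}$ is extensible bin packing, and $f_i(L)=\sigma_i\max\{c_i,L\}$ is its generalization \gebp\ due to Levin \cite{Lev19}. The choice $f_i(L)=(L/s_i)^q$ is $\ell_q$ norm minimization on uniformly related machines. Step functions express deadlines, activation costs, and limited supplies of bins of different sizes and prices. In full generality no approximation ratio is possible unless P=NP, since with $0$--$1$ valued costs the question whether $\opt=0$ contains 3-Partition. Earlier schemes therefore restrict the functions. We leave the functions unrestricted and allow a small relative error in the loads.

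Our algorithm treats jobs and machines symmetrically, so we present it for a more general problem that we call {\em packing with menus} (\pmn). There are $K$ {\em types}, and every job and every machine has a finite {\em menu} of {\em options}. An option of a job consists of a type, a size in $\mathbb{Q}_{\geq0}^d$, and a cost. An option of a machine consists of a type, a capacity in $\mathbb{Q}_{\geq0}^d$, and a cost. A solution chooses one option from each menu and assigns every job of non-zero size to a machine of the same type. Its cost is the total cost of the chosen options. Job menus express, for example, rejection penalties, controllable processing times, and sizes that depend on the machine type. We write $|v|$ for the $\ell_1$ norm of $v$ and $\one$ for the all-ones vector, and we compare and round vectors coordinatewise. Let $c_i$ be the chosen capacity of machine $i$. A solution is {\em feasible} if $L_i\leq c_i$ for all $i$, and it is {\em $\eps$-feasible} if
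\[ L_i\leq c_i+\eps\cdot\frac{|c_i|}{d}\cdot\one \qquad \forall i . \]
In the scalar case this reads $L_i\leq(1+\eps)c_i$.

We let $|I|$ be the encoding length of the input, and we assume that $0<\eps\leq 1/2$. A polynomial time approximation scheme (PTAS) is within a factor of $1\pm\eps$ of the optimum and runs in polynomial time for each fixed $\eps$. It is efficient (an EPTAS) if its running time is a computable function of $\eps$ times a polynomial in $|I|$ whose degree does not depend on $\eps$.

For identical machines, Alon et al.~\cite{AAWY98} gave an EPTAS when all machines share one convex cost function satisfying a continuity condition. For uniformly related machines, Epstein and Sgall \cite{ES04} gave a PTAS for such a function of the completion times. An EPTAS was obtained by Jansen \cite{Jan10} for the makespan and by Epstein and Levin \cite{EL14} for $\ell_q$ norms. The running time for the makespan was improved in \cite{JKV20}, and then to $2^{O(\eps^{-1}\log^3(1/\eps)\log\log(1/\eps))}+O(n)$ in \cite{BBJMS23}; see also the recent preprint \cite{Q26}. Machine types, rejection, and activation costs were considered in \cite{JM19,KL19,KLS10}, each time for specific objectives. Schemes with additive error appear in \cite{BRVW21,JOS26}.

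Machine dependent cost functions were studied by Epstein and Tassa \cite{ET06}. Their PTAS applies to vector jobs, and it requires a common bound on the Lipschitz constants of the functions. Levin \cite{Lev19} removed this requirement for the scalar functions of \gebp, and obtained an EPTAS whose dependence on $\eps$ is $(1/\eps)^{O(1/\eps^{10})}$. These two papers are the closest to ours. For the makespan of vector jobs on identical machines ({\em vector scheduling}), the first PTAS is due to Chekuri and Khanna \cite{CK04}. The best bound we know of is $\exp((1/\eps)^{O(d\log\log d)})+O(nd)$, by Bansal et al.~\cite{BOVZ16}. They also exclude $\exp((1/\eps)^{o(d)})$ times a polynomial, unless $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$. For arbitrary symmetric monotone norms, a PTAS for identical machines is given in \cite{IS21}; see \cite{AIS26} for budgeted variants.

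Our main result (Theorem \ref{main}) is an algorithm for \pmn\ that returns an $\eps$-feasible solution whose cost is at most that of every feasible solution. Its running time is
\begin{equation}\label{time}
2^{K\log(2K)\cdot (C/\eps)^d\log^2(1/\eps)}\cdot |I|^{O(K)},
\end{equation}
where $C$ is an absolute constant. For scalar \lb\ it yields a schedule with
\[ \sum_i f_i\Big(\frac{L_i}{1+\eps}\Big)\leq\opt \]
in time $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$. Thus the special form of the costs in \gebp, convexity, and a common Lipschitz bound are all unnecessary. In every fixed dimension we obtain an EPTAS as soon as a small relative increase of a load causes a small relative increase of its cost. For vector scheduling we remove the factor $\log\log d$ from the exponent of \cite{BOVZ16}, even on related machines. We also show that the error cannot be measured separately in each coordinate, already for $d=2$, and that $K$ cannot be part of the input.

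We then consider two other objectives. Theorem \ref{norms} replaces the sum of the machine costs by any symmetric monotone norm. Theorem \ref{cover} concerns the maximization of a sum of arbitrary non-decreasing valuations of scalar loads. These two schemes are polynomial for each fixed $\eps$, but we do not obtain an EPTAS for them. We also make no claim of a best running time for the scalar makespan.

We describe the content of a machine by a tree of slots whose sizes are floating point vectors. A single program counts the nodes of all trees at all scales, and the menus are attached to it by two flow networks. The scale of a machine is therefore a decision of the program. In the earlier schemes for related machines it is determined by the speed. Several ingredients are borrowed. Pairing items of equal parity comes from \cite{JKV20,BDJR22}. Requiring integrality only for the largest machines, and moving the rounding remainder to the largest machine, follows \cite{Jan10,BBJMS23}. We also use the support argument of \cite{ES06}, rounding by flows as in \cite{ST93,JM19}, the iterative rounding of \cite{BF81}, and the guessing of a sorted cost vector as in \cite{CS19}.

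\paragraph{Paper outline.} Section \ref{sec:pre} introduces the trees, and Section \ref{sec:milp} proves the main theorem. Section \ref{sec:app} derives the results for \lb\ and the hardness results. Norms are treated in Section \ref{sec:norm}, and the maximization variant in Section \ref{sec:max}.

\section{Preprocessing steps and the structure of a feasible solution}\label{sec:pre}
Let $k=\lceil 16d/\eps\rceil$ and $N=2^{d+1}$, and for an integer $e$ let $u_e=2^e/k$. A {\em class} is a triple $\kappa=(\tau,e,a)$, where $\tau$ is a type, $e$ is an integer called the {\em level}, and $a\in\mathbb{Z}_{\geq0}^d$ satisfies $|a|\leq 2k$. We let $\sz(\kappa)=u_e\cdot a$. The number of classes of a given type and level is
\[ A=\binom{2k+d}{d}\leq\Big(\frac{100}{\eps}\Big)^d . \]
The bound on $a$ is in the $\ell_1$ norm, and this is why the base of the last power does not depend on $d$.

For a vector $v\neq0$, let $\lev(v)$ be the integer $e$ with $2^{e-1}<|v|\leq 2^e$. An option whose size or capacity is zero is {\em null} and has no class. The other options get classes as follows.
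\begin{itemize}
\item A job option of type $\tau$ and size $p$ has class $(\tau,e,\lceil p/u_e\rceil)$, where $e=\lev(p)$.
\item A machine option of type $\tau$ and capacity $c$ has class $(\tau,E,\lceil c/u_E\rceil+2\cdot\one)$, where $E=\lev(c)+1$.
\end{itemize}
The integer vectors have norms at most $k+d$ and $k/2+3d$, respectively, so these are indeed classes. The class $\kappa$ of a machine option satisfies
\begin{equation}\label{rootsize}
2|c|\leq 2^E<4|c| \qquad\mbox{and}\qquad c+2u_E\one\leq\sz(\kappa)\leq c+3u_E\one .
\end{equation}
We use only the levels between the smallest and the largest level of an option. There are $O(|I|)$ such levels.

\begin{definition}
A {\em split} consists of a {\em parent} class $(\tau,e,a)$ and a multiset of at most $N$ {\em child} classes. The children have type $\tau$ and levels in $\{e-d,\ldots,e-1\}$, and their total size is at most the size of the parent.
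\end{definition}
The number of splits whose parent has a given type and level is at most $Z=A(dA+1)^N$. The next lemma shows that splits describe every feasible machine, no matter how many jobs it has and how different their sizes are.

\begin{lemma}\label{tree}
Consider a machine option of capacity $c$, and a non-empty set of non-null job options of the same type whose total size is at most $c$. There is a rooted tree whose nodes are labelled by classes with the following properties. The root has the class of the machine option, the leaves are the job options with their classes, and every inner node forms a split with its children.
\end{lemma}
\begin{proof}
Let $E$ be the level of the machine option. We maintain a forest, which initially consists of the leaves, and we process the levels $e<E-d$ in increasing order. While two roots $(\tau,e,a)$ and $(\tau,e,b)$ satisfy $a\equiv b\pmod 2$, we give them the common parent $(\tau,e+1,(a+b)/2)$. Afterwards at most $2^d$ roots of level $e$ remain. We {\em promote} each such root $(\tau,e,a)$ by giving it its own parent $(\tau,e+1,\lceil a/2\rceil)$. In both operations the new vector has norm at most $2k$, and the new node forms a split with its children.

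Let the {\em weight} of a root of level $e$ be $2^e$. The initial total weight is less than $2\sum_j|p_j|\leq 2|c|\leq 2^E$. Pairing changes neither the total weight nor the total size of the roots. A promotion from level $e$ adds $2^e$ to the weight and at most $u_e\one$ to the size. All promotions together thus add less than $2^d\cdot 2^{E-d}=2^E$ to the weight, and at most $u_E\one$ to the size. Rounding a job of level $e$ to its class added at most $u_e\one$, and by the bound on the initial weight these additions also total at most $u_E\one$.

The final roots therefore have total size at most $c+2u_E\one$ and total weight less than $2^{E+1}$. Their levels lie in $\{E-d,\ldots,E-1\}$, so there are fewer than $2^{d+1}=N$ of them. By \eqref{rootsize} they form a split with the class of the machine option, which we add as the root.
\qed\end{proof}

\section{Using a mixed-integer program to choose the options}\label{sec:milp}
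In this section we prove the following theorem.

\begin{theorem}\label{main}
There is a deterministic algorithm for \pmn\ with running time \eqref{time} that either correctly reports that no feasible solution exists, or returns an $\eps$-feasible solution whose cost is at most the cost of every feasible solution.
\end{theorem}

Fix a feasible solution, called the {\em reference solution}. For every type $\tau$ we guess the largest level $E_\tau$ of a machine option of type $\tau$ in this solution, or that it has no non-null machine option of type $\tau$. In the first case we delete all classes of type $\tau$ above level $E_\tau$, and in the second case we delete all classes of type $\tau$. The options and the splits that use deleted classes are deleted too. There are $|I|^{O(K)}$ guesses. Let
\[ G=9A+dNZ \qquad\mbox{and}\qquad h=\lceil\log_2(4Gk)\rceil=O(2^d d\log(1/\eps)) . \]
A class of type $\tau$ is a {\em top class} if its level exceeds $E_\tau-h$. A split is a {\em top split} if its parent is a top class.

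We have a variable $x_o\geq0$ for every option $o$, and a variable $z_s\geq0$ for every split $s$. For a class $\kappa$, let $U_\kappa$ and $Y_\kappa$ be the sums of $x_o$ over the job options and over the machine options of class $\kappa$, respectively. Let $\pa_\kappa(z)$ be the sum of $z_s$ over the splits whose parent is $\kappa$. Let $\ch_\kappa(z)=\sum_s n_{s,\kappa}z_s$, where $n_{s,\kappa}$ is the multiplicity of $\kappa$ among the children of $s$. Our program minimizes $\sum_o \mathrm{cost}(o)\,x_o$ subject to
\begin{align}
&\textstyle\sum_{o\in {\cal M}}x_o=1 &&\mbox{for every menu }{\cal M},\label{c1}\\
&U_\kappa+\pa_\kappa(z)\leq Y_\kappa+\ch_\kappa(z) &&\mbox{for every class }\kappa,\label{c2}\\
&\textstyle\sum_a Y_{(\tau,E_\tau,a)}\geq1 &&\mbox{for every type $\tau$ that has classes},\label{c3}\\
&Y_\kappa\in\mathbb{Z},\ \ z_s\in\mathbb{Z} &&\mbox{for all top classes $\kappa$ and top splits $s$}.\label{c4}
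\end{align}
For the correct guess, the reference solution gives a solution of the program with the same cost. We let $x$ indicate its options, and we let $z$ count the splits in the trees of Lemma \ref{tree}. Constraint \eqref{c2} holds because every leaf and every inner node is either a root or a child.

We use the result of Lenstra and Kannan \cite{Len83,Kan87} that a mixed-integer linear program with $\nu$ integer variables can be solved in time $\nu^{O(\nu)}$ times a polynomial in its encoding length.

\begin{lemma}\label{solve}
The program can be solved within the time bound \eqref{time}.
\end{lemma}
\begin{proof}
The variables of the top splits enter the program only through their contributions to the values $\pa_\kappa(z)$ and $\ch_\kappa(z)$. These contributions are given by a non-negative integer matrix with at most $\rho=2KA(h+d)$ non-zero rows, whose column sums are between $1$ and $N+1$. Take an optimal solution in which the number $t$ of non-zero top split variables is minimum.

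Suppose that two distinct subsets of the corresponding $t$ columns have the same sum. By removing their intersection we may assume that they are disjoint, and then both are non-empty. Let $\mu$ be the smallest value of a variable in the first subset. Subtracting $\mu$ on the first subset and adding $\mu$ on the second gives an optimal solution with a smaller $t$, a contradiction. So all $2^t$ subset sums are distinct. They are non-negative integer vectors of norm at most $t(N+1)$, and hence
\[ 2^t\leq\binom{t(N+1)+\rho}{\rho}\leq\Big(3\Big(1+\frac{t(N+1)}{\rho}\Big)\Big)^{\rho}. \]
It follows that $t=O(\rho\log N)=O(KAhd)$.

There are at most $KhZ$ top splits, and $\log(KhZ)=O(h+\log K)$. We try every set of $O(KAhd)$ top splits and fix the variables of the other top splits to zero. Together with the at most $KAh$ top values $Y_\kappa$, this leaves $O(KAhd)$ integer variables. The total time is $2^{O(KAhd(h+\log K))}|I|^{O(1)}$, and the bounds on $A$ and $h$ give the claim.
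\qed\end{proof}

We round a solution in two steps. The first step chooses the options, and we apply it separately to the jobs and to the machines. For a set of classes, its {\em count} is the sum of $x_o$ over the options whose classes are in the set.

\begin{lemma}\label{flow}
Let $x\geq0$ satisfy \eqref{c1} for a collection of menus, and let $\cal L$ be a laminar family of sets of classes. We can find in polynomial time a $0$--$1$ vector $\hat x$ that satisfies \eqref{c1}, keeps the integral coordinates of $x$, and costs at most as much as $x$, such that the count of every set in $\cal L$ is its count in $x$ rounded up or down.
\end{lemma}
\begin{proof}
Every menu is a source of one unit of flow. Every option is an arc, with the cost of the option, from its menu to its class (or to the sink, if it is null). The classes are connected to the sink through the forest of $\cal L$. Then $x$ defines a flow. We bound the flow on each arc by the floor and the ceiling of its current value, and compute an integral minimum cost flow.
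\qed\end{proof}

The second step assigns the jobs. We denote by $\hat U_\kappa$ and $\hat Y_\kappa$ the counts in $\hat x$. The slack of $8$ in the next lemma will be used in Section \ref{sec:norm}.

\begin{lemma}\label{pack}
Let $(x,z)$ satisfy \eqref{c1}--\eqref{c4}. Let $\hat x$ be a choice of options such that $\hat U_\kappa\leq\lceil U_\kappa\rceil$ and $\hat Y_\kappa\geq Y_\kappa-8$ for all classes, and $\hat Y_\kappa\geq Y_\kappa$ for the top classes. Then we can find an $\eps$-feasible solution with the options $\hat x$, in time polynomial in the size of the program.
\end{lemma}
\begin{proof}
Let $\hat z=\lfloor z\rfloor$, and define the {\em deficit} of $\kappa$ as
\[ \max\{0,\ \hat U_\kappa+\pa_\kappa(\hat z)-\hat Y_\kappa-\ch_\kappa(\hat z)\}. \]
If $\kappa$ is a top class, then every split that involves $\kappa$ is a top split. So $Y_\kappa+\ch_\kappa(z)-\pa_\kappa(z)$ is an integer, it is at least $\lceil U_\kappa\rceil$ by \eqref{c2}, and the deficit is zero. For any other class, \eqref{c2} bounds the deficit by $9+\sum_s n_{s,\kappa}$. At most $dZ$ splits have children of a given type and level. Hence the total deficit of one type and level is at most $9A+dNZ=G$.

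Every machine with a non-null option gets one {\em slot} of the class of its option. By \eqref{c3}, for every type $\tau$ that has classes, some machine of type $\tau$ has an option of level $E_\tau$. This machine also gets, for every class $\kappa$ of type $\tau$, as many {\em spare} slots of class $\kappa$ as the deficit of $\kappa$. Each coordinate of the size of a class of level $e$ is at most $2^{e+1}$. So the total size of these spare slots in each coordinate is at most
\[ \sum_{e\leq E_\tau-h}G\cdot2^{e+1}\leq 4G\cdot2^{E_\tau-h}\leq u_{E_\tau}. \]

We now process the classes in non-increasing order of level. When we reach $\kappa$, there are at least $\hat U_\kappa+\pa_\kappa(\hat z)$ slots of class $\kappa$. We put the $\hat U_\kappa$ jobs of this class into distinct slots. For every split $s$ whose parent is $\kappa$, we take $\hat z_s$ further slots and replace each of them, on the same machine, by slots for the children of $s$. (Only slots that eventually lead to jobs need to be listed; the others can be kept as counters.)

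A job is not larger than its slot, and a split does not increase the total size. By \eqref{rootsize}, a machine with capacity $c$ and level $E$ thus has load at most $c+4u_E\one$. Finally, $4u_E<16|c|/k\leq\eps|c|/d$.
\qed\end{proof}

\begin{proof}[of Theorem \ref{main}]
For every guess we solve the program by Lemma \ref{solve}. If it has a solution, we apply Lemma \ref{flow} to the jobs and to the machines, with $\cal L$ consisting of the single classes. The result satisfies the conditions of Lemma \ref{pack}, since the top values $Y_\kappa$ are integers. We get an $\eps$-feasible solution whose cost is at most the value of the program. We return the cheapest solution found, and report infeasibility if there is none. For every feasible solution, some guess gives a program whose value is at most its cost.
\qed\end{proof}

The rounding increases neither the cost of the jobs nor the cost of the machines. Hence a budget on either of them can be added to the program, and it will be met exactly.

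\section{Approximating \lb\ via the use of menus}\label{sec:app}
We first replace the cost functions by menus.

\begin{theorem}\label{func}
Given an instance of \lb\ with $\opt<\infty$, we can find in time $2^{(C'/\eps)^d\log^2(1/\eps)}|I|^{O(1)}$, for an absolute constant $C'$, a schedule and vectors $\bar L_i\geq0$ such that
\[ \sum_i f_i(\bar L_i)\leq\opt \qquad\mbox{and}\qquad L_i\leq\bar L_i+\eps\frac{|\bar L_i|}{d}\one\quad\forall i. \]
In particular, in the scalar case $\sum_i f_i(L_i/(1+\eps))\leq\opt$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{main} with one type and accuracy $\eta=\eps/2$, so $k=\lceil16d/\eta\rceil$. Every job has a single option, of cost zero. Machine $i$ has a null option of cost $f_i(0)$. For every level $e$ between the smallest level of a job and $\lev(\sum_jp_j)$, and every $a\in\mathbb{Z}^d_{\geq0}$ with $k/4\leq|a|\leq k$, it also has an option of capacity $u_e(a+\one)$ and cost $f_i(u_ea)$. Options of infinite cost are omitted.

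Suppose that machine $i$ has load $L\neq0$ in an optimal schedule. Let $e=\lev(L)$ and $a=\lfloor L/u_e\rfloor$. Then $k/4\leq k/2-d\leq|a|\leq k$, and the corresponding option has capacity at least $L$ and cost at most $f_i(L)$. So there is a feasible solution of cost at most $\opt$.

In the returned solution, let $\bar L_i=u_ea$ for the option of machine $i$, and let $\bar L_i=0$ if this option is null. For a non-null option we have $u_e\leq4|\bar L_i|/k\leq\eta|\bar L_i|/(4d)$, so its capacity has norm at most $(1+\eta/4)|\bar L_i|$. Each coordinate of $L_i-\bar L_i$ is therefore at most $(\eta/4+\eta(1+\eta/4))|\bar L_i|/d\leq\eps|\bar L_i|/d$.
\qed\end{proof}

\begin{corollary}\label{eptas}
Fix $d$ and a computable positive function $\eta(\eps)$. There is an EPTAS for the instances of \lb\ whose cost functions are non-negative and satisfy
\[ f_i\big(v+\eta(\eps)\|v\|_\infty\one\big)\leq(1+\eps)f_i(v)\qquad\forall i,v,\eps . \]
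\end{corollary}
\begin{proof}
Apply Theorem \ref{func} with accuracy $\min\{\eta(\eps),1/2\}$, and use $|v|/d\leq\|v\|_\infty$.
\qed\end{proof}

This condition is preserved when $f_i(v)$ is replaced by $\sigma_if_i(v/s_i)$ for arbitrary $\sigma_i,s_i>0$. In the scalar case it holds with $\eta=\eps$ for \gebp\ and for all concave costs, and with $\eta=\eps/(2q)$ for all polynomials of degree at most $q$ with non-negative coefficients. It holds with $\eta=\gamma\eps$ for a fixed cost $F_i$ plus an overtime cost $\sigma_i\max\{0,L-c_i\}$, provided that $F_i\geq\gamma\sigma_ic_i$ for some $\gamma\in(0,1]$. Different machines may use different functions from this list. In particular, \gebp\ has an EPTAS with running time $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$.

\begin{corollary}
Suppose that machine $i$ has a type $\tau_i\in\{1,\ldots,K\}$ and a speed $s_i$, and that job $j$ has size $p_{j,\tau}\in\mathbb{Q}^d_{\geq0}$ on machines of type $\tau$. Then $\max_i\|L_i\|_\infty/s_i$ can be approximated within a factor of $(1+\eps)^2$ in time \eqref{time}. For $K=1$ this time is $\exp((1/\eps)^{O(d)})|I|^{O(1)}$.
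\end{corollary}
\begin{proof}
The optimum is between $T_0=\max_j\min_i\|p_{j,\tau_i}\|_\infty/s_i$ and $nT_0$. For $T=T_0,(1+\eps)T_0,\ldots$ we give machine $i$ the single capacity $Ts_i\one$ of type $\tau_i$, and we give each job one option for every type that has a machine. We stop when Theorem \ref{main} returns a solution. This happens at the latest when $T$ first reaches the optimum.
\qed\end{proof}

We next show that two features of Theorem \ref{main} cannot be removed.

\begin{proposition}
The following problems are NP-hard.
\begin{enumerate}
\item For $d=2$, $K=1$, and one option per job, distinguishing instances that have a feasible solution from instances in which no solution satisfies $L_i<2c_i$ in both coordinates for all $i$.
\item For $d=1$ and $K$ part of the input, distinguishing instances that have a feasible solution from instances that have no solution even with unlimited capacities.
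\end{enumerate}
\end{proposition}
\begin{proof}
For the first part, take an instance of 3-Dimensional Matching with $3q$ elements and triples $1,\ldots,Q$, where $Q\geq q$ and every element is in some triple. For every triple $t$ create three jobs of size $v_t=(6^t,6^{Q-t})$. Every element is a machine, with an option of capacity $v_t$ for each triple $t$ that contains it. There are also $Q-q$ dummy machines, each with the options $3v_1,\ldots,3v_Q$. A perfect matching gives a feasible solution, in which the dummy machines serve the unused triples.

Conversely, suppose that $L_i<2c_i$ for all $i$. A machine that chose $v_t$ or $3v_t$ holds only jobs of triple $t$, and an element machine holds at most one job. At least $q$ triples are chosen by no dummy machine. Each of them needs the machines of all its three elements, so these triples form a perfect matching.

For the second part, take a CNF formula and let the types be its literals. Every variable is a machine with one option for each of its two literals, whose capacity is the number of clauses. Every clause is a job with an option of size $1$ for each of its literals. A solution exists if and only if the formula is satisfiable, and every solution is feasible.
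\qed\end{proof}

\section{An approximation scheme for symmetric norms of the costs}\label{sec:norm}
In this section the costs of the machine options are non-negative, and we measure the vector $w\in\mathbb{R}^m_{\geq0}$ of the chosen machine costs by a symmetric monotone norm. Our algorithm does not need to know the norm.

\begin{theorem}\label{norms}
For fixed $d$, $K$, and $\eps$, we can compute in polynomial time a list of $\eps$-feasible solutions of \pmn\ with the following property. For every feasible solution, with machine costs $w$ and total job cost $J$, the list contains a solution whose total job cost is at most $J$ and whose machine costs $\hat w$ satisfy $\Phi(\hat w)\leq(1+5\eps)\Phi(w)$ for every symmetric monotone norm $\Phi$.
\end{theorem}

The menus in the proof of Theorem \ref{func} increase the cost of no single machine. So for the functions of Corollary \ref{eptas} we get a PTAS for minimizing $\Phi(f_1(L_1),\ldots,f_m(L_m))$, given an evaluation oracle for $\Phi$.

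Let $\Top_\ell(w)$ be the sum of the $\ell$ largest entries of $w$. By Ky Fan's dominance theorem (see \cite{CS19}), if non-negative vectors satisfy $\Top_\ell(\hat w)\leq\alpha\Top_\ell(w)$ for all $\ell$, then $\Phi(\hat w)\leq\alpha\Phi(w)$ for all symmetric monotone norms. We will therefore control the number of machines in each range of costs. Let $R=KAh$, which bounds the number of top classes.

\begin{lemma}\label{iter}
Let $x$ satisfy \eqref{c1} for the machine menus, with integral $Y_\kappa$ for the top classes. Suppose that we are given disjoint sets of machine options, called {\em bands}. We can find in polynomial time a choice $\hat x$ of machine options such that $\hat Y_\kappa=Y_\kappa$ for the top classes, $\hat Y_\kappa\geq Y_\kappa-8$ for all classes, and the sum of the variables of each band increases by at most $4R$.
\end{lemma}
\begin{proof}
We impose one equation for every machine, class, and band, stating that the sum of its variables keeps its present value. We repeatedly move to a vertex of the polytope defined by these equations and by $0\leq x\leq1$, and we permanently fix the variables that become integral. Whenever the equation of a band or of a non-top class has at most $8$ fractional variables, we drop it. Its sum changes by at most $8$ from then on.

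Consider a vertex at which no equation can be dropped, and let $F$ be the number of its fractional variables. At most $F/2$ machines have fractional variables. Each variable is in at most one class and one band, so at most $2F/9$ equations of bands and of non-top classes remain. Since we are at a vertex, $F\leq F/2+2F/9+R$, and so $F\leq4R$. We finish by applying Lemma \ref{flow} with the single classes. This changes only the $F$ fractional variables, and it rounds the count of each class up or down.
\qed\end{proof}

\begin{proof}[of Theorem \ref{norms}]
Let $q=\lceil8R/\eps^2\rceil$. In addition to the levels $E_\tau$, we guess the set $H$ of the $q$ most expensive machines of the reference solution (all machines if $m\leq q$), and we guess and fix their options. Let $\lambda$ be the smallest of their costs. We delete the options of the other machines that cost more than $\lambda$. If $m\leq q$ or $\lambda=0$, then every choice of the remaining options has machine costs $w$, and we use no bands.

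Otherwise, let $t_b=\lambda(1+\eps)^{-b}$, and let $B$ be the smallest index with $t_B\leq\eps\lambda/m$. For $1\leq b\leq B$, band $b$ consists of the options of the machines outside $H$ with costs in $(t_b,t_{b-1}]$. Let $n_b$ be the number of machines outside $H$ whose reference cost exceeds $t_b$. We guess $n_b$ rounded up to a power of $1+\eps$, where zero stays zero. The guess is a monotone sequence whose length and range both have size $O(\eps^{-1}\log(m/\eps))$, so there are $(m/\eps)^{O(1/\eps)}$ possibilities.

We add to the program, for each $b$, the constraint that the sum of the variables in bands $1,\ldots,b$ is at most the guessed value, and we minimize the job cost. The new constraints do not involve $z$, so Lemma \ref{solve} still applies. We round the jobs by Lemma \ref{flow} and the machines by Lemma \ref{iter}, and we add the solution of Lemma \ref{pack} to the list. For the correct guesses its job cost is at most $J$.

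It remains to compare $\hat w$ with $w$ when there are bands. Let $M(t)$ and $\hat M(t)$ be the numbers of entries larger than $t$ in $w$ and in $\hat w$. Then $\Top_\ell(w)=\int_0^\infty\min\{\ell,M(t)\}\,dt$, and similarly for $\hat w$. For $\ell\leq q$ we have $\Top_\ell(\hat w)=\Top_\ell(w)$. Let $\ell>q$, so that $\Top_\ell(w)\geq q\lambda$. For $t\geq\lambda$ we have $\hat M(t)=M(t)$. For $t\in[t_b,t_{b-1})$ we have
\[ \hat M(t)\leq q+(1+\eps)n_b+4Rb\leq(1+\eps)M\Big(\frac{t}{1+\eps}\Big)+4Rb . \]
The range $t<t_B$ contributes at most $mt_B\leq\eps\lambda$ to the integral. Since $\sum_{b}b(t_{b-1}-t_b)\leq\sum_{b\geq0}t_b\leq2\lambda/\eps$, we conclude that
\[ \Top_\ell(\hat w)\leq(1+\eps)^2\Top_\ell(w)+\frac{8R\lambda}{\eps}+\eps\lambda\leq(1+5\eps)\Top_\ell(w). \tag*{\qed} \]
\end{proof}

\section{An approximation scheme for the maximization variant}\label{sec:max}
In this section the jobs have positive scalar sizes, and machine $i$ has a non-negative non-decreasing valuation $g_i$, given by an oracle. We let $\opt$ be the maximum of $\sum_ig_i(L_i)$.

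\begin{theorem}\label{cover}
For every fixed $\eps$ we can find in polynomial time a schedule with $\sum_ig_i((1+\eps)L_i)\geq(1-\eps)\opt$. In particular, there is a PTAS if every $g_i$ is concave.
\end{theorem}

The second statement follows from the first, because a concave non-negative function satisfies $g_i((1+\eps)L)\leq(1+\eps)g_i(L)$. The first statement needs a new rounding step. A constant number of machines of each level may now be left without enough jobs, and there is no spare capacity from which to serve them. We will show that the unused jobs cover half of the demand of essentially each such machine, and then pass these job sets to machines with smaller demands.

Call a function $\phi$ on $\mathbb{R}_{\geq0}$ {\em admissible} if it is non-decreasing and subadditive, and $\phi(0)=0$.

\begin{lemma}\label{half}
Consider positive demands $\delta_r$ and jobs such that $\sum_r\phi(\delta_r)\leq\sum_j\phi(p_j)$ for every admissible $\phi$. We can find in polynomial time disjoint sets of jobs, one for each $r$, such that set $r$ has total size at least $\delta_r/2$.
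\end{lemma}
\begin{proof}
Sort the demands and the jobs in non-decreasing order, and let $\omega_r(p)=\min\{p/\delta_r,1\}$. Represent job $j$ by the interval $[j-1,j)$. A part of length $\alpha$ of job $j$ has {\em weight} $\alpha\,\omega_r(p_j)$ for demand $r$. Starting at $0$, we give the demands, in their order, consecutive half-open intervals of weight exactly $1$.

Suppose that the jobs run out at demand $r^*$, which gets all that remains and has weight less than $1$. For $r<r^*$, let $b_r$ be the size of the last job that meets the interval of $r$. Define $\mu_1=1$ and $\mu_{r+1}=\mu_r\omega_r(b_r)/\omega_{r+1}(b_r)$. The function $\phi=\max_{r\leq r^*}\mu_r\omega_r$ is admissible. The ratio $\omega_{r+1}(p)/\omega_r(p)$ is non-decreasing in $p$. So $\mu_{r+1}\omega_{r+1}(p)$ is at least $\mu_r\omega_r(p)$ for $p\geq b_r$, and at most $\mu_r\omega_r(p)$ for $p\leq b_r$. As the $b_r$ are non-decreasing, every job $j$ that meets the interval of $r$ satisfies $\phi(p_j)=\mu_r\omega_r(p_j)$. Hence $\sum_j\phi(p_j)<\sum_{r\leq r^*}\mu_r\leq\sum_r\phi(\delta_r)$, a contradiction.

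So every demand gets an interval. We give each job to the demand whose interval contains its left endpoint. Demand $r$ loses weight only if its interval starts strictly inside some job $j$, and then it loses less than $\omega_r(p_j)\leq1$. In this case its interval extends into job $j+1$, which it receives in full. Its final weight is thus at least $\max\{1-\omega_r(p_j),\omega_r(p_j)\}\geq1/2$.
\qed\end{proof}

\paragraph{The program.} We now let $k=\lceil40/\eps\rceil$ and $u_e=2^e/k$. A class is a pair $(e,a)$ with $a\in\{0,\ldots,k\}$, and its size is $au_e$. The levels range from the smallest level of a job to $\lev(\sum_jp_j)+1$. A job of size $p$ has class $(e,\lfloor p/u_e\rfloor)$ for $e=\lev(p)$, and $n_\kappa$ is the number of jobs of class $\kappa$. A {\em merge} consists of a parent class of some level $e$ and one to four child classes of level $e-1$, whose total size is {\em at least} the size of the parent. Let $Z$ bound the number of merges with a given parent level, and let
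\[ h=\lceil\log_2(2Zk)\rceil,\qquad D=4(k+1+hZ),\qquad q=\lceil(D+1)/\eps\rceil . \]
These values depend only on $\eps$. Machine $i$ has a null option of value $g_i(0)$, and for every class $(e,a)$ with $a\geq k/8$ it has an option of value $g_i((a+3)u_e)$.

Consider a machine with load $L>0$ in an optimal schedule, and let $E=\lev(L)+1$. We run the construction of Lemma \ref{tree} with $d=1$, rounding down instead of up in the promotions. The same count shows that it ends with fewer than four roots, all of level $E-1$, whose total size is at least $L-2u_E$. They form a merge with the parent $(E,a)$, where $a=\lfloor L/u_E\rfloor-2\geq k/4-3\geq k/8$. The option of this class has value at least $g_i(L)$. Together with null options for the empty machines, these {\em reference options} have a total value $W\geq\opt$.

We guess the set $H$ of the $q$ machines with the most valuable reference options (all machines if $m\leq q$), and we guess and fix these options. Let $\lambda$ be the smallest of their values. We delete the options of the other machines whose values exceed $\lambda$. With a variable $z_s\geq0$ for every merge, we maximize the total value subject to \eqref{c1} and
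\begin{equation}\label{cov}
Y_\kappa+\ch_\kappa(z)\leq n_\kappa+\pa_\kappa(z)\qquad\mbox{for every class }\kappa .
\end{equation}
For every level $E$ of a guessed option, we require $z_s$ to be integral if the level of its parent is in $(E-h,E]$. The number of integer variables is constant, so the program is solvable in polynomial time. For the correct guess its value is at least $W$.

\begin{proof}[of Theorem \ref{cover}]
Let $(x,z)$ be an optimal solution for the correct guess. We order the classes by non-increasing size. We apply Lemma \ref{flow}, with the negated values as costs, to the family consisting of the single classes and the prefixes of this order. This gives options $\hat x$ of total value at least $W$.

We first build trees. We create $\lfloor Y_\kappa\rfloor$ roots of each class $\kappa$, and process the classes in non-increasing order of level. A node of class $\kappa$ becomes a leaf if an unused job of class $\kappa$ exists. Otherwise it is expanded by a merge $s$ with parent $\kappa$ that was used fewer than $\lfloor z_s\rfloor$ times. If this is impossible too, the node is {\em missing}. By \eqref{cov}, at most $\pa_\kappa(z)-\pa_\kappa(\lfloor z\rfloor)$ nodes of class $\kappa$ are missing. So each level has at most $Z$ missing nodes, and a level whose merge variables are integral has none.

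We discard every tree that has a root of some level $E$ and a missing node of level larger than $E-h$. For each $E$ we discard at most $hZ$ trees, and we discard none if $E$ is the level of a guessed option. In a kept tree with root $(E,a)$, the missing nodes have total size at most $\sum_{e\leq E-h}Z2^e\leq u_E$. Its jobs therefore have total size at least $(a-1)u_E$. We give the kept trees with root $\kappa$ to distinct machines that chose $\kappa$, starting with those in $H$. This is possible because $\hat Y_\kappa\geq\lfloor Y_\kappa\rfloor$, and it serves all machines of $H$ that have non-null options.

The other machines with non-null options are {\em waiting}. Let $\delta_1\geq\delta_2\geq\cdots$ be the sizes of their classes. Each level has at most $k+1+hZ$ waiting machines, and the size of an option of level $e$ is in $[2^e/8,2^e]$. So an interval $(\delta/2,\delta]$ contains sizes from at most four levels, and
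\begin{equation}\label{shift}
\delta_{r+D}\leq\delta_r/2\qquad\mbox{whenever both are defined.}
\end{equation}

Subtract from $Y$, $z$, and $n$ the roots, the merges, and the jobs of the kept trees, and call the remainders $Y'$, $z'$, and $n'$. They are non-negative. They also satisfy \eqref{cov}, because in the kept trees every job and every expanded node is a root or a child. Let $\phi$ be admissible. We multiply the inequality of $\kappa$ by $\phi(\sz(\kappa))$ and sum over $\kappa$. For each merge, the value of $\phi$ at the parent is at most the sum of its values at the children, and so
\[ \sum_\kappa Y'_\kappa\,\phi(\sz(\kappa))\leq\sum_\kappa n'_\kappa\,\phi(\sz(\kappa))\leq\sum_{j\in J'}\phi(p_j), \]
where $J'$ is the set of jobs outside the kept trees. The count of each prefix grew by at most $1$ in the rounding. Hence for every $\delta>0$, the number of indices $r\geq2$ with $\delta_r\geq\delta$ is at most the sum of $Y'_\kappa$ over the classes of size at least $\delta$. As $\phi$ is non-decreasing, this gives $\sum_{r\geq2}\phi(\delta_r)\leq\sum_{j\in J'}\phi(p_j)$.

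By Lemma \ref{half} there are disjoint subsets of $J'$, one for each $r\geq2$, where set $r$ has total size at least $\delta_r/2$. We give set $r$ to the waiting machine number $r+D$, if it exists. By \eqref{shift} its load is then at least the size of its class. All remaining jobs are assigned arbitrarily.

At most $D+1$ waiting machines are left unserved. They are outside $H$, so if they exist then $W\geq q\lambda$, and their options have total value at most $(D+1)\lambda\leq\eps W$. Every other machine with a non-null option $(e,a)$ has $L_i\geq(a-1)u_e$. Since $(a+3)/(a-1)\leq1+32/(k-8)\leq1+\eps$, the value $g_i((1+\eps)L_i)$ is at least the value of its option, and the same is true for null options. Thus $\sum_ig_i((1+\eps)L_i)\geq(1-\eps)W$. We try all guesses and return the schedule that maximizes this sum.
\qed\end{proof}

\begin{thebibliography}{99}
\bibitem{AIS26} D.~Aleman Espinosa, S.~Ibrahimpur, and C.~Swamy. Approximation algorithms for norm-budgeted packing problems. arXiv:2607.12437, 2026.
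\bibitem{AAWY98} N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid. Approximation schemes for scheduling on parallel machines. {\em J. Scheduling}, 1, 1998.
\bibitem{BOVZ16} N.~Bansal, T.~Oosterwijk, T.~Vredeveld, and R.~van der Zwaan. Approximating vector scheduling: almost matching upper and lower bounds. {\em Algorithmica}, 76, 2016.
\bibitem{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. {\em Discrete Appl. Math.}, 3, 1981.
\bibitem{BBJMS23} S.~Berndt, H.~Brinkop, K.~Jansen, M.~Mnich, and T.~Stamm. New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. arXiv:2305.08432, 2023.
\bibitem{BDJR22} S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder. Load balancing: the long road from theory to practice. In {\em ALENEX}, 2022.
\bibitem{BRVW21} M.~Buchem, L.~Rohwedder, T.~Vredeveld, and A.~Wiese. Additive approximation schemes for load balancing problems. In {\em ICALP}, 2021.
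\bibitem{CS19} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. In {\em STOC}, 2019.
\bibitem{CK04} C.~Chekuri and S.~Khanna. On multidimensional packing problems. {\em SIAM J. Comput.}, 33, 2004.
\bibitem{ES06} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. {\em Oper. Res. Lett.}, 34, 2006.
\bibitem{EL14} L.~Epstein and A.~Levin. An efficient polynomial time approximation scheme for load balancing on uniformly related machines. {\em Math. Program.}, 147, 2014.
\bibitem{ES04} L.~Epstein and J.~Sgall. Approximation schemes for scheduling on uniformly related and identical parallel machines. {\em Algorithmica}, 39, 2004.
\bibitem{ET06} L.~Epstein and T.~Tassa. Vector assignment schemes for asymmetric settings. {\em Acta Informatica}, 42, 2006.
\bibitem{IS21} S.~Ibrahimpur and C.~Swamy. Minimum-norm load balancing is (almost) as easy as minimizing makespan. In {\em ICALP}, 2021.
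\bibitem{Jan10} K.~Jansen. An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. {\em SIAM J. Discrete Math.}, 24, 2010.
\bibitem{JKV20} K.~Jansen, K.-M. Klein, and J.~Verschae. Closing the gap for makespan scheduling via sparsification techniques. {\em Math. Oper. Res.}, 45, 2020.
\bibitem{JM19} K.~Jansen and M.~Maack. An EPTAS for scheduling on unrelated machines of few different types. {\em Algorithmica}, 81, 2019.
\bibitem{JOS26} K.~Jansen, F.~Ohnesorge, and B.~Schumacher. A constructive FPT algorithm for integer cone optimization with convex costs. arXiv:2609.31328, 2026.
\bibitem{Kan87} R.~Kannan. Minkowski's convex body theorem and integer programming. {\em Math. Oper. Res.}, 12, 1987.
\bibitem{KLS10} S.~Khuller, J.~Li, and B.~Saha. Energy efficient scheduling via partial shutdown. In {\em SODA}, 2010.
\bibitem{KL19} I.~Kones and A.~Levin. A unified framework for designing EPTAS for load balancing on parallel machines. {\em Algorithmica}, 81, 2019.
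\bibitem{Len83} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. {\em Math. Oper. Res.}, 8, 1983.
\bibitem{Lev19} A.~Levin. Approximation schemes for the generalized extensible bin packing problem. arXiv preprint, 2019.
\bibitem{ST93} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. {\em Math. Program.}, 62, 1993.
\bibitem{Q26} An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
\end{thebibliography}

\end{document}
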